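\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
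\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cent}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vN}{\mathrm{W}^*}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Classification of integrable ergodic actions]{A converse to the Duflo--Moore theorem: integrable ergodic actions of amenable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the maximal tori of a connected amenable Lie group have dimension at most one, then each of its integrable ergodic actions on a von Neumann algebra is induced from a square-integrable projective representation of a closed subgroup. The condition on tori is also necessary. It holds for $SU(2)$, where the result is due to Wassermann, and for all simply connected solvable groups. For exponential groups we obtain a bijection between integrable ergodic actions and adjoint orbits of triangular $r$-matrices, and we compute the unitary $2$-cohomology of the dual quantum group.
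\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible projective unitary representation of a locally compact group $G$ on a Hilbert space $\K$. By the orthogonality relations of Duflo and Moore \cite{DuMo76}, if $\pi$ is square-integrable, then a dense set of positive operators $y$ on $\K$ has a bounded average $\int_G \pi_s y\pi_s^* \dif s$, and this average is a scalar. Werner's quantum harmonic analysis \cite{We84} and its extensions to other groups \cite{BeBeLu22,Ha23} are built on this fact.

Enstad and Wendt \cite{EnWe25} showed that the theory needs much less than a representation. They consider an action $\alpha$ of $G$ on a von Neumann algebra $\M$ which is ergodic, preserves a trace, and is \emph{integrable}, meaning that
\[
    \int_G \alpha_s(y) \dif s \in \M \quad \text{for some nonzero } y \in \M_+ .
\]
From these assumptions they derive a Duflo--Moore operator, orthogonality relations and Young's inequality. They also point out that examples can be produced by induction from closed subgroups. Combining induction with square-integrable representations gives the algebras
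\begin{equation}\label{eq:model}
    \Ind_H^G \B(\K) = \{ x \in L^\infty(G,\B(\K)) : x(st^{-1}) = \pi_t x(s) \pi_t^* \text{ for } t \in H \},
\end{equation}
on which $G$ acts by left translation. Here $H$ is a closed subgroup and $\pi$ is a square-integrable irreducible projective representation of $H$ on $\K$. The trivial subgroup gives classical convolution on $G$, and $H = G$ gives quantum harmonic analysis.

This raises the question of which actions satisfy the hypotheses, and in particular whether there are any besides \eqref{eq:model}. For a compact group every action is integrable, so the question contains the classification problem for ergodic actions of compact groups \cite{HLS81}. In that setting Wassermann \cite{Wa88} proved that \eqref{eq:model} is the complete list for $SU(2)$, while the irrational rotation algebras show that it is not for $\T^2$.

Our first main theorem says that, among connected amenable Lie groups, the presence of a two-dimensional torus is the only obstruction. By the \emph{rank} of a Lie group we mean the dimension of its maximal compact tori. We do not assume that $\M$ has a trace.

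\begin{introthm}\label{thm:A}
For a connected amenable Lie group $G$ the following are equivalent:
\begin{enumerate}
    \item $G$ has rank at most one.
    \item Every von Neumann algebra with an integrable ergodic action of $G$ is of type~I.
    \item Every integrable ergodic action of $G$ is isomorphic to $\Ind_H^G \B(\K)$ for a closed subgroup $H$ and a square-integrable irreducible projective representation $\pi$ of $H$ on $\K$.
\end{enumerate}
In this case the pair $(H,\Ad\pi)$ is unique up to conjugacy, and an invariant normal, semifinite, faithful trace exists if and only if $\Delta_G|_H = \Delta_H$. If $G$ is simply connected and solvable, then $H$ is connected.
\end{introthm}

The theorem applies to the Heisenberg, affine and shearlet groups, and to the connected motion and similitude groups of $\R^2$ and $\R^3$. It applies as well to every simply connected solvable group that is not of type~I. For all these groups it gives a converse to the theorem of Duflo and Moore: an integrable ergodic action on a \emph{factor} is always conjugation by a square-integrable projective representation.

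For exponential solvable groups the classification becomes linear algebra. A \emph{triangular $r$-matrix} on a Lie algebra $\g$ is a solution $r \in \Lambda^2\g$ of the classical Yang--Baxter equation. Equivalently, the image $\h_r$ of $r \colon \g^* \to \g$ is a subalgebra and $\omega_r = r^{-1}$ is a nondegenerate $2$-cocycle on $\h_r$. Drinfeld \cite{Dr83} proved that every such $r$ has a formal quantization. Our second main theorem is an exact, non-formal classification by the same data.

\begin{introthm}\label{thm:B}
Let $G$ be an exponential solvable Lie group with Lie algebra $\g$. There is a canonical bijection $r \mapsto \M_r$ from the $\Ad(G)$-orbits of triangular $r$-matrices on $\g$ onto the isomorphism classes of integrable ergodic actions of $G$.
\end{introthm}

The operator algebraic counterpart of a Drinfeld twist is a \emph{dual unitary $2$-cocycle}, that is, a unitary $\Omega \in \vN(G) \mathbin{\bar\otimes} \vN(G)$ with
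\[
    (\Omega \otimes 1)(\hat\Delta \otimes \mathrm{id})(\Omega) = (1 \otimes \Omega)(\mathrm{id} \otimes \hat\Delta)(\Omega), \qquad \hat\Delta(\lambda_s) = \lambda_s \otimes \lambda_s .
\]
Identifying $\Omega$ with $(u \otimes u)\Omega\hat\Delta(u)^*$ for unitaries $u \in \vN(G)$ gives the set $H^2(\hat G;\T)$. Each dual cocycle deforms $G$ into a locally compact quantum group \cite{DC11}. Theorem~\ref{thm:B} allows us to find all of them, and to say exactly which $r$-matrices they quantize.

\begin{introthm}\label{thm:C}
Let $G$ be an exponential solvable Lie group. Then $H^2(\hat G;\T)$ is in bijection with the $\Ad(G)$-orbits of those triangular $r$-matrices for which
\begin{equation}\label{eq:connected}
    \{ \ell \in \h_r^* : \omega_r + \ell([\,\cdot\,,\,\cdot\,]) \text{ is nondegenerate on } \h_r \} \quad \text{is connected.}
\end{equation}
Condition \eqref{eq:connected} holds whenever $\h_r$ is unimodular. In particular, it always holds if $G$ is nilpotent.
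\end{introthm}

The proof of Theorem~\ref{thm:A} has three steps. First we show, for an arbitrary locally compact group, that integrability forces the action on the center of $\M$ to be transitive (Theorem~\ref{thm:center}). Second, for an abelian normal subgroup $N$ we pass to $\M \rtimes N$, which carries an integrable ergodic action of the larger group $\hat N \rtimes G$. If $\M^N$ is of type~I, then this larger action has the form \eqref{eq:model}, and its stabilizer has an orbit of positive measure in $\hat N$ (Proposition~\ref{prop:step}). Third, we use that orbit to control the topology of the stabilizer, which lets us return to $\M$ without leaving type~I.

In higher rank our results are only partial. We describe the actions of all connected nilpotent groups in Corollary~\ref{cor:nilpotent}, but we do not classify those of a general solvable group of rank at least two. We also leave open whether Theorem~\ref{thm:A} holds for non-amenable groups such as $SL_2(\R)$.

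\subsection*{Related work}

Ergodic actions of compact abelian groups were classified by Olesen, Pedersen and Takesaki \cite{OPT80}. The general theory for compact groups is due to H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS81} and to Wassermann \cite{Wa89}, and Theorem~\ref{thm:center} is classical in that case; see \cite{NeTu11} for dual cocycles on compact groups. Wassermann's theorem on $SU(2)$ is the starting point of our induction and is not reproved here. The second step above is an instance of Mackey's normal subgroup analysis combined with Takesaki's theory of induced actions \cite{Ta73}.

The algebraic analogue of Theorem~\ref{thm:C} for unipotent groups is due to Etingof and Gelaki \cite{EtGe01}; no condition like \eqref{eq:connected} appears there. On the analytic side, Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT21,BGNT24} constructed dual cocycles from square-integrable representations. They used $1$-cocycles with values in the dual of an abelian normal subgroup, and our subgroups of $\hat N \rtimes G$ with a large orbit in $\hat N$ are closely related to these. Their results are constructions, whereas the point of the present paper is that nothing else can occur. We are not aware of an earlier classification of all integrable ergodic actions, or of all dual cocycles, of a nonabelian simply connected solvable group.

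\subsection*{Assumptions}

All groups are second countable and locally compact, and are equipped with a left Haar measure. The modular function of $G$ is $\Delta_G$, and $G_0$ is its identity component. Von Neumann algebras have separable preduals, and $\cent(\M)$ denotes the center of $\M$. Actions are pointwise ultraweakly continuous, and projective representations are Borel and unitary. A \emph{circle} is a subgroup isomorphic to $\T$.

\section{Integrable actions}

This section collects the permanence properties of integrability that we need.

\subsection{Averaging}

Let $\alpha$ be an action of $G$ on $\M$. For $x \in \M_+$ we put
\[
    T_G(x) = \int_G \alpha_s(x) \dif s ,
\]
which is an invariant element of the extended positive part of $\M$. We call $x$ \emph{integrable} if $T_G(x)$ is bounded. The action is \emph{integrable} if the support projections of the integrable elements have supremum $1$.

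Suppose that $\alpha$ is ergodic, that is, $\M^G = \C 1$. Then
\begin{equation}\label{eq:weight}
    T_G(x) = \varphi(x) 1, \quad x \in \M_+,
\end{equation}
for a normal faithful weight $\varphi$. The set of integrable elements is $G$-invariant, so the action is integrable as soon as it has one nonzero integrable element (cf.\ \cite[Proposition 3.2]{KKS16}), and then $\varphi$ is semifinite. If $\tau$ is an invariant trace, then $\int_G \tau(x^{1/2}\alpha_s(y)x^{1/2}) \dif s = \tau(x)\varphi(y)$. Thus integrability agrees with the $\tau$-integrability of \cite{EnWe25}, and the density of $\varphi$ is the inverse of the Duflo--Moore operator.

For $f \in C_c(G)$ and $x \in \M$ we write $x_f = \int_G f(s)\alpha_s(x) \dif s$. We will twice use the following observation: if $H \leq G$ is closed and $f \in C_c(G)_+$, then
\begin{equation}\label{eq:bounded}
    \sup_{s \in G} \int_H f(t^{-1}s) \dif t < \infty .
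\end{equation}
Indeed, the integral defines a continuous, compactly supported function on $H \backslash G$.

\begin{lemma}\label{lem:normal}
Let $G$ act integrably on $\M$ and let $N$ be a closed normal subgroup. Then $N$ acts integrably on $\M$, and $G/N$ acts integrably on $\M^N$.
\end{lemma}

\begin{proof}
Let $x \in \M_+$ be integrable and let $f \in C_c(G)_+$. By \eqref{eq:bounded},
\[
    T_N(x_f) = \int_G \Big( \int_N f(n^{-1}s) \dif n \Big) \alpha_s(x) \dif s \leq C\, T_G(x),
\]
so $x_f$ is $N$-integrable. By Weil's formula, $T_{G/N}(T_N(x_f)) = T_G(x_f)$, which is a finite multiple of $T_G(x)$. Hence $T_N(x_f)$ is $G/N$-integrable. The supports of the elements $x_f$ have supremum $1$, because $x_f \to x$ ultraweakly along an approximate identity. Finally, the support of $T_N(x_f)$ dominates that of $x_f$.
\end{proof}

\begin{lemma}\label{lem:typeI}
The integrable ergodic actions of a group $H$ on $\B(\K)$ are precisely the actions $\Ad\pi$, where $\pi$ is a square-integrable irreducible projective representation.
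\end{lemma}

\begin{proof}
Every action on $\B(\K)$ has the form $\Ad\pi$, and it is ergodic exactly when $\pi$ is irreducible. A nonzero positive operator dominates a multiple of a rank-one projection. So the action is integrable if and only if the projection $e_\eta$ onto some unit vector $\eta$ has finite weight. By \eqref{eq:weight}, $\int_H |\langle \xi,\pi_t\eta\rangle|^2 \dif t = \varphi(e_\eta)\|\xi\|^2$, and the claim follows.
\end{proof}

\subsection{Induction}

We will need induction along a continuous homomorphism $\iota \colon H \to G$ that is not necessarily injective or of closed range. Given an action $\beta$ of $H$ on $\Nn$, put
\[
    \Ind_\iota \Nn = \{ x \in L^\infty(G,\Nn) : x(s\iota(t)^{-1}) = \beta_t(x(s)) \text{ for } t \in H \},
\]
with $G$ acting by left translation. Its $G$-fixed points are the constant functions with values in $\Nn^H$, so it is ergodic if and only if $\beta$ is. When $\iota$ is the inclusion of a closed subgroup, we write $\Ind_H^G\Nn$. A Borel section of $G \to G/H$ identifies this algebra with $L^\infty(G/H) \mathbin{\bar\otimes} \Nn$, so its center is $\Ind_H^G \cent(\Nn)$.

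Induction in stages holds, and the following two identities are immediate from the definition. If $\iota(H)$ is closed, then
\begin{equation}\label{eq:kernel}
    \Ind_\iota \Nn = \Ind_{\iota(H)}^G (\Nn^{\ker\iota}).
\end{equation}
If $p \colon \tilde G \to G$ is a quotient map and $L \leq \tilde G$ is closed, then
\begin{equation}\label{eq:quotient}
    (\Ind_L^{\tilde G}\Nn)^{\ker p} = \Ind_{p|_L} \Nn .
\end{equation}

\begin{lemma}\label{lem:induction}
Let $\beta$ be an ergodic action of $H$ on $\Nn$. If $\beta$ is integrable, then so is $\Ind_\iota\Nn$. The converse holds if $\iota$ is the inclusion of a closed subgroup.
\end{lemma}

\begin{proof}
The group $G \times H$ acts on $L^\infty(G,\Nn)$ by $((s,t)x)(g) = \beta_t(x(s^{-1}g\iota(t)))$. This action is ergodic, and $f \otimes y$ is integrable for $f \in C_c(G)_+$ and integrable $y \in \Nn_+$. Since $\Ind_\iota\Nn$ is the fixed point algebra of $H$, the first claim follows from Lemma~\ref{lem:normal}.

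For the converse, let $x \in \Ind_H^G\Nn$ be nonzero, positive and integrable. By left invariance of the Haar measure, $\int_G x(s^{-1}) \dif s = \varphi(x)1$ in $\Nn$. Choose $f \in C_c(G)_+$ such that $y = \int_G f(s)x(s^{-1}) \dif s$ is nonzero. Then $\beta_t(y) = \int_G f(t^{-1}s)x(s^{-1}) \dif s$, so \eqref{eq:bounded} gives $T_H(y) \leq C\varphi(x)1$.
\end{proof}

We recall Takesaki's imprimitivity theorem, see \cite{Ta73} or \cite[Section X.4]{Ta03}. If $L^\infty(G/H)$ embeds equivariantly and unitally into $\cent(\M)$, then $\M \cong \Ind_H^G\Nn$ over $L^\infty(G/H)$ for a covariant system $(\Nn,H,\beta)$ which is unique up to isomorphism. Moreover,
\begin{equation}\label{eq:crossed}
    (\Ind_H^G\Nn) \rtimes G \cong (\Nn \rtimes H) \mathbin{\bar\otimes} \B(L^2(G/H)).
\end{equation}

\section{Lie groups of rank at most one}

We use three classical facts, due to Iwasawa and Malcev, see \cite[Chapters XV and XVI]{Ho65}.
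\begin{enumerate}[label=(L\arabic*)]
    \item A Lie group with finitely many components is diffeomorphic to $K \times \R^m$, where $K$ is a maximal compact subgroup, and every compact subgroup is conjugate into $K$. Consequently, a connected Lie group contains a circle if and only if it is not contractible, and the fundamental group of a maximal torus surjects onto its fundamental group.
    \item If $S$ is a closed connected normal subgroup of a connected Lie group $G$, then $\rank G = \rank S + \rank G/S$.
    \item An analytic subgroup is closed if it contains the closure of each of its one-parameter subgroups.
\end{enumerate}
A one-parameter subgroup is either closed or dense in a torus of dimension at least two. Hence (L3) shows that \emph{in a Lie group of rank at most one, every analytic subgroup is closed}.

\subsection{Component groups}

The stabilizers in Theorem~\ref{thm:A} can have infinitely many components, see Section~\ref{subsec:disconnected}. The following weaker property is the one that survives our induction.

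\begin{definition}
A Lie group $H$ has \emph{property (F)} if either $\pi_0(H)$ is finite, or $\pi_0(H)$ is virtually cyclic and $H$ contains a circle.
\end{definition}

\begin{lemma}\label{lem:projection}
Let $G$ be a connected Lie group of rank at most one, acting by automorphisms on $A = \R^n$ or $A = \Z$. Let $p \colon A \rtimes G \to G$ be the projection, and let $L \leq A \rtimes G$ be a closed subgroup with property (F). Write $V = L \cap A \cong \R^a \times \Z^b$. Then:
\begin{enumerate}
    \item $H' = p(L)$ is closed and has property (F).
    \item $b \leq 1$. If $b = 1$, then $\pi_0(H')$ is finite and $H'$ contains a circle.
\end{enumerate}
\end{lemma}

\begin{proof}
The analytic subgroup $S = p(L_0)$ is closed. Once $H'$ is known to be closed, its identity component is $S$, and the fibration $L \to H'$ gives an exact sequence
\begin{equation}\label{eq:exact}
    \pi_1(L_0) \to \pi_1(S) \to \Z^b \to \pi_0(L) \to \pi_0(H') \to 1 .
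\end{equation}

Suppose first that $\pi_0(L)$ is finite. Then $H'$ is a finite union of cosets of $S$, which proves (i). By (L1) the group $\pi_1(S)$ is cyclic, and it is trivial unless $S$ contains a circle. Its image in $\Z^b$ has finite index by \eqref{eq:exact}, which proves (ii).

Suppose next that $\pi_0(L)$ is virtually cyclic and that $L$ contains a circle $C$. Since $A$ has no nontrivial compact subgroup, $p(C)$ is a circle, hence a maximal torus of both $S$ and $G$. By (L2), the Lie group $N_G(S)/S$ contains no circle, so its compact subgroups are finite. A cyclic subgroup of a locally compact group is either closed and discrete or relatively compact. It follows that the virtually cyclic subgroup $H'/S$ of $N_G(S)/S$ is closed and discrete. This proves (i). By (L1), the first map in \eqref{eq:exact} is surjective, so $\Z^b$ embeds into the virtually cyclic group $\pi_0(L)$. Thus $b \leq 1$, and if $b = 1$, then the quotient $\pi_0(H')$ is finite.
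\end{proof}

\begin{lemma}\label{lem:stabilizer}
Let $H'$ be a Lie group with property (F), and let $H''$ be a closed subgroup such that $H'/H''$ is homeomorphic to $\R^c \times \T^d$ with $d \leq 1$. If $d = 1$, assume that $\pi_0(H')$ is finite and that $H'$ contains a circle. Then $H''$ has property (F).
\end{lemma}

\begin{proof}
If $d = 0$, the inclusion $H'' \to H'$ is a homotopy equivalence, and property (F) is homotopy invariant by (L1). Let $d = 1$. Then $\pi_k(H'') \cong \pi_k(H')$ for $k \geq 2$, and there is an exact sequence
\[
    1 \to \pi_1(H'') \to \pi_1(H') \to \Z \to \pi_0(H'') \to \pi_0(H') \to 1 .
\]
If the map $\pi_1(H') \to \Z$ is nonzero, then $\pi_0(H'')$ is finite. If it is zero, then $\pi_0(H'')$ is virtually cyclic and $H''_0 \to H'_0$ is a homotopy equivalence. In that case $H''$ contains a circle by (L1).
\end{proof}

\subsection{Projective representations of abelian groups}

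Let $\pi$ be a projective representation of an abelian group $V$. Its commutator is the continuous alternating bicharacter $\sigma$ determined by $\pi_\xi\pi_\eta = \sigma(\xi,\eta)\pi_\eta\pi_\xi$, and we write $\Rad = \{\xi \in V : \sigma(\xi,\cdot\,) = 1\}$. The multiplier of $\pi$ is symmetric on $\Rad$ and therefore a coboundary there \cite{Kl65}. So we may rescale $\pi$ to make its restriction to $\Rad$ an ordinary representation.

\begin{lemma}\label{lem:abelian}
Let $V = \R^a \times \Z^b$ with $b \leq 1$. Then $\Rad \cong \R^c \times \Z^d$ with $d \leq b$, and $\pi(V)''$ is of type~I with center $\pi(\Rad)''$.
\end{lemma}

\begin{proof}
Write $\R^a = W \oplus R$, where $R$ is the radical of $\sigma|_{\R^a}$ and $\sigma$ is nondegenerate on $W$. If $b = 0$, then $\Rad = R$ and $V/\Rad \cong W$. If $b = 1$, let $e$ generate a complement of $\R^a$ in $V$. After adding an element of $W$ to $e$, we may assume that $\sigma(e,W) = 1$. We have $\sigma(\xi,e) = e^{2\pi i\ell(\xi)}$ on $R$ for a linear functional $\ell$. If $\ell = 0$, then $\Rad = R \times \Z e$ and $V/\Rad \cong W$. Otherwise $\Rad = \ell^{-1}(\Z)$ and $V/\Rad \cong W \times \T \times \Z$.

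In every case $\Rad$ has the stated form, and $V/\Rad \cong B \times \hat B$ for an abelian group $B$, with $\sigma$ given by the duality pairing. Disintegrate $\pi$ over the central subalgebra $\pi(\Rad)''$. Almost every fiber is scalar on $\Rad$, so by the Stone--von Neumann--Mackey theorem it is a multiple of an irreducible representation.
\end{proof}

\section{Main results}

\subsection{The center}

The first step holds for every locally compact group. The idea is that convolution maps $L^2(\M)$ boundedly into $\M$, so that evaluation at a point of the spectrum of $\cent(\M)$ is represented by a vector. That vector has to live on the orbit of the point.

\begin{theorem}\label{thm:center}
Let $G$ act integrably and ergodically on $\M$. Then $\M \cong \Ind_H^G\Nn$, where $H$ is a closed subgroup that acts integrably and ergodically on a factor $\Nn$. The system $(\Nn,H)$ is unique up to conjugacy. In particular, if $\M$ is of type~I, then it has the form \eqref{eq:model}.
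\end{theorem}

\begin{proof}
Let $\varphi$ be the weight in \eqref{eq:weight}, and let $\Lambda \colon \mathfrak n_\varphi \to \Hh$ be its GNS map. Fix $f \in C_c(G)$ and put $K = \supp f$. For $x \in \mathfrak n_\varphi$ and $\eta \in \Hh$, the Cauchy--Schwarz inequality gives
\[
    \|x_f\eta\|^2 \leq \|f\|_2^2 \int_G \|\alpha_s(x)\eta\|^2 \dif s = \|f\|_2^2\, \varphi(x^*x) \|\eta\|^2 .
\]
Hence
\begin{equation}\label{eq:ultra}
    \|x_f\| \leq \|f\|_2 \|\Lambda(x)\| .
\end{equation}

Choose a separable, ultraweakly dense, $G$-invariant unital C*-subalgebra of $\cent(\M)$ on which the action is norm continuous. Its spectrum $Y$ is a compact metrizable $G$-space, and $\cent(\M) = L^\infty(Y,\mu)$ for a quasi-invariant probability measure $\mu$. Let $E \colon \M \to \cent(\M)$ be a normal faithful conditional expectation; any normal faithful state on $\M$ is preserved by one.

By \eqref{eq:ultra}, the map $\Lambda(x) \mapsto E(x_f)$ extends to a bounded operator $\Hh \to L^\infty(Y,\mu)$. As $\Hh$ is separable, there is a bounded measurable family of vectors $k_y \in \Hh$ such that for each $x \in \mathfrak n_\varphi$,
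\[
    E(x_f)(y) = \langle \Lambda(x), k_y \rangle \quad \text{for almost every } y \in Y .
\]
Let $O \subseteq Y$ be open. The element $(1_Ox)_f$ is supported on the central projection $1_{KO}$, so $\langle \Lambda(x), 1_Ok_y \rangle = 0$ for almost every $y \notin KO$. Now let $\Lambda(x)$ run through a countable dense set and $O$ through a countable base of the topology. We find that for almost every $y$ we have $1_Ok_y = 0$ for all basic open sets $O$ that are disjoint from the compact set $K^{-1}y$. In other words,
\[
    k_y = 1_{K^{-1}y}\,k_y \quad \text{for almost every } y \in Y .
\]

Take $x \in \mathfrak n_\varphi$ and $f$ positive and nonzero. Then $E(x_f) \neq 0$, so $k_y \neq 0$ on a set of positive measure. For some $y$ we therefore have $\mu(K^{-1}y) > 0$. By ergodicity the orbit $Gy$ is conull, so $\cent(\M) \cong L^\infty(G/H)$, where $H$ is the stabilizer of $y$. This determines $H$ up to conjugacy.

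The imprimitivity theorem gives $\M \cong \Ind_H^G\Nn$, together with the uniqueness statement. Comparing centers shows that $\Nn$ is a factor. The action of $H$ is ergodic, and it is integrable by Lemma~\ref{lem:induction}. The last assertion follows from Lemma~\ref{lem:typeI}.
\end{proof}

\subsection{Abelian normal subgroups}

Let $G$ act on $\M$, and let $N$ be a closed abelian normal subgroup. The crossed product $\Pp = \M \rtimes N$ is generated by $\M$ and unitaries $\lambda_n$, $n \in N$. It carries the dual action of $\hat N$, with $\Pp^{\hat N} = \M$. It also carries the action $\gamma$ of $G$ given by
\[
    \gamma_s(x) = \alpha_s(x), \qquad \gamma_s(\lambda_n) = \lambda_{sns^{-1}} .
\]
Together they form an action of the semidirect product $\tilde G = \hat N \rtimes G$. We regard $G$ as a subgroup of $\tilde G$, and denote by $p \colon \tilde G \to G$ the projection. The group $\tilde G$ acts by affine transformations on $\tilde G/G \cong \hat N$.

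We need the following description of integrability \cite[Theorem 5.3]{Va01}. Represent $\M$ in standard form, with modular conjugation $J$ and canonical implementation $U$ of the action. If $N$ acts integrably, then there is a normal surjective $*$-homomorphism
\begin{equation}\label{eq:rho}
    \rho \colon \M \rtimes N \to J(\M^N)'J, \qquad \rho(x) = x, \quad \rho(\lambda_n) = U_n .
\end{equation}

\begin{proposition}\label{prop:step}
Let $G$ act integrably and ergodically on $\M$, and let $N$ be a closed abelian normal subgroup. Suppose that $\M^N$ is of type~I, with $\cent(\M^N) \cong L^\infty(G/H)$ and $N \subseteq H$. Then there are a closed subgroup $L \leq \tilde G$ and a square-integrable irreducible projective representation $\pi$ of $L$ on a Hilbert space $\K$ such that:
\begin{enumerate}
    \item $\Pp \cong \Ind_L^{\tilde G}\B(\K)$ and $\M \cong \Ind_{p|_L}\B(\K)$.
    \item $L \cap G = H$, and the orbit $L \cdot 0 \cong L/H$ has positive Haar measure in $\hat N$.
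\end{enumerate}
\end{proposition}

\begin{proof}
The action of $\tilde G$ on $\Pp$ is ergodic, since $\Pp^{\tilde G} = \M^G$. To see that it is integrable, let $y \in \M_+$ be nonzero and $G$-integrable. The dual action on $\lambda(N)'' \cong L^\infty(\hat N)$ is by translation, so there is a positive $c \in \lambda(N)''$ with $T_{\hat N}(c) = 1$. Then $T_{\hat N}(y^{1/2}cy^{1/2}) = y$, and Weil's formula gives $T_{\tilde G}(y^{1/2}cy^{1/2}) = T_G(y)$.

By Lemma~\ref{lem:normal}, the map $\rho$ in \eqref{eq:rho} exists. Checking on generators, we see that $\rho \circ \gamma_s = \Ad U_s \circ \rho$ for all $s \in G$. Hence $\ker\rho = (1-z)\Pp$ for a nonzero $G$-invariant central projection $z$. The algebra $z\Pp \cong J(\M^N)'J$ is of type~I, and its center is $G$-equivariantly isomorphic to $L^\infty(G/H)$.

The type~I summand of $\Pp$ is thus nonzero. It is also $\tilde G$-invariant, so it is all of $\Pp$. Theorem~\ref{thm:center}, applied to $\tilde G$, now gives $\Pp \cong \Ind_L^{\tilde G}\B(\K)$. Taking $\hat N$-fixed points and using \eqref{eq:quotient} proves (i).

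The projection $z \in L^\infty(\tilde G/L)$ corresponds to a non-null $G$-invariant set, which is isomorphic modulo null sets to $G/H$. So it is essentially a single $G$-orbit, and this orbit contains a point whose stabilizer in $G$ is $H$. After replacing $(L,\pi)$ by a conjugate, we may take that point to be the base point. Then $L \cap G = H$, and $GL$ is non-null in $\tilde G$. Hence so is $LG = (GL)^{-1}$, which proves (ii).
\end{proof}

\subsection{Amenable groups of rank at most one}

The next theorem is the main part of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:rank-one}
Let $G$ be a connected amenable Lie group of rank at most one, acting integrably and ergodically on $\M$. Then $\M$ is of type~I, and $\cent(\M) \cong L^\infty(G/H'')$ for a closed subgroup $H''$ with property (F).
\end{theorem}

\begin{proof}
We argue by induction on $\dim G$. If the solvable radical of $G$ is trivial, then $G$ is compact and semisimple by amenability, so it is the trivial group, $SU(2)$ or $SO(3)$. Wassermann \cite{Wa88} proved that every ergodic action of $SU(2)$ is induced from a finite-dimensional irreducible projective representation of a closed subgroup. Closed subgroups of compact Lie groups have finitely many components, so the theorem holds in this case.

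Otherwise, the last nontrivial term of the closed derived series of the radical is a closed connected abelian normal subgroup of $G$. Its maximal torus is normal in $G$ as well. We thus obtain a nontrivial closed normal subgroup $N$ which is either a vector group or a circle. By (L2) and Lemma~\ref{lem:normal}, the induction hypothesis applies to the action of $G/N$ on $\M^N$. So $\M^N$ is of type~I and its center is $L^\infty(G/H)$, where $N \subseteq H$ and $H/N$ has property (F). Let $L$ and $\pi$ be as in Proposition~\ref{prop:step}.

\smallskip
\emph{Step 1: $L$ has property (F).}
Suppose that $N$ is a vector group. Then $H$ is homotopy equivalent to $H/N$, so it has property (F). The orbit $L \cdot 0$ is non-null in the vector space $\hat N$, hence open. Let $O \subseteq \hat N$ be the set of points at which the Lie algebra of $L$ spans the tangent space. Since $L$ acts by affine maps, $O$ is the complement of a real algebraic set, and so it has finitely many components \cite{Wh57}. These components are exactly the open $L_0$-orbits. It follows that $L/H \cong L \cdot 0$ has finitely many components, that is, the image of $\pi_0(H)$ in $\pi_0(L)$ has finite index. As $H \subseteq L$, the group $L$ has property (F).

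Suppose that $N$ is a circle. Then $G/N$ contains no circle by (L2), so $\pi_0(H) = \pi_0(H/N)$ is finite. Moreover $\tilde G = \Z \times G$, and $L/H$ is a subgroup of $\Z$. Hence $\pi_0(L)$ is virtually cyclic, and $L$ contains the circle $N$.

\smallskip
\emph{Step 2: $\M$ is of type I.}
By Lemma~\ref{lem:projection}, the subgroup $H' = p(L)$ is closed and has property (F), and $V = L \cap \hat N \cong \R^a \times \Z^b$ with $b \leq 1$. By Proposition~\ref{prop:step} and \eqref{eq:kernel},
\begin{equation}\label{eq:M1}
    \M \cong \Ind_{H'}^G \M_1, \qquad \M_1 = \B(\K)^V = \pi(V)' .
\end{equation}
Lemma~\ref{lem:abelian} shows that $\M_1$ is of type~I, and hence so is $\M$. It also shows that $\cent(\M_1) = \pi(\Rad)''$, where $\Rad \subseteq V$ is the radical of the commutator of $\pi|_V$.

\smallskip
\emph{Step 3: $N$ acts ergodically on $\cent(\M_1)$.}
Note that $N \subseteq H \subseteq L$ and $p(N) = N \subseteq H'$. Since $N$ is normal in $G$, the algebra $\Ind_{H'}^G(\cent(\M_1)^N)$ consists of $N$-invariant central elements of $\M$. Such elements commute with $\M$ and with all $\lambda_n$, so they are central in $\Pp$. The central elements of $\Pp = \Ind_L^{\tilde G}\B(\K)$ are the scalar-valued functions. Therefore $\cent(\M_1)^N = \C 1$.

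\smallskip
\emph{Step 4: the stabilizer has property (F).}
The subgroups $N$ and $\hat N$ of $\tilde G$ commute. Thus
\[
    \pi_n\pi_\xi\pi_n^* = \chi_n(\xi)\pi_\xi, \qquad n \in N,\ \xi \in \Rad,
\]
for a continuous homomorphism $n \mapsto \chi_n$ from $N$ to the dual group of $\Rad$. By the spectral theorem, $\cent(\M_1) = L^\infty(\widehat{\Rad},\nu)$, and $N$ acts on this algebra through translation by the characters $\chi_n$.

By Lemma~\ref{lem:abelian}, $\widehat{\Rad}$ is a connected abelian Lie group of rank at most $b \leq 1$. The analytic subgroup $X = \{\chi_n : n \in N\}$ is therefore closed, and $X \cong \R^c \times \T^d$ with $d \leq b$. By Step 3, the measure $\nu$ is concentrated on a single coset of $X$.

The action of $H'$ on $\M_1$ is ergodic and, by Lemma~\ref{lem:induction}, integrable. By Theorem~\ref{thm:center}, $\cent(\M_1) \cong L^\infty(H'/H'')$ for a closed subgroup $H'' \leq H'$. We have just seen that $N$ has a conull orbit in $H'/H''$ which is isomorphic to $X$. Since $N$ is normal, $H'$ permutes the $N$-orbits transitively, so this is the only orbit. Hence $H'/H'' \cong X$. Lemma~\ref{lem:projection}(ii) and Lemma~\ref{lem:stabilizer} now show that $H''$ has property (F). Finally, $\cent(\M) \cong L^\infty(G/H'')$ by \eqref{eq:M1} and induction in stages.
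\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:rank-one} shows that (i) implies (ii). Theorem~\ref{thm:center} shows that (ii) implies (iii), and it also gives the uniqueness. The algebras in (iii) are of type~I, so (iii) implies (ii). If $G$ contains a copy of $\T^2$, consider the ergodic dual action of $\T^2$ on the von Neumann algebra of an irrational rotation, which is a factor of type $\mathrm{II}_1$. By Lemma~\ref{lem:induction}, inducing it to $G$ gives an integrable ergodic action on an algebra of type II. Hence (ii) implies (i).

The normal, semifinite, faithful traces on $\Ind_H^G\B(\K)$ are given by $x \mapsto \int_{G/H}\Tr(x(s)) \dif\mu(sH)$, where $\mu$ is a $\sigma$-finite measure in the quasi-invariant measure class. Such a trace is invariant if and only if $\mu$ is, and an invariant $\mu$ exists if and only if $\Delta_G|_H = \Delta_H$.

A simply connected solvable group $G$ has no nontrivial compact subgroup. In this case property (F) says that $H$ has finitely many components, and then $H$ is connected by (L1).
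\end{proof}

One more application of Proposition~\ref{prop:step} gives a description in some cases of higher rank. The price is that closed subgroups must be replaced by homomorphisms.

\begin{corollary}\label{cor:nilpotent}
Suppose that $G$ has a closed abelian normal subgroup $N$ such that $G/N$ is a connected amenable Lie group of rank at most one. Then the integrable ergodic actions of $G$ are precisely the actions $\Ind_\iota\B(\K)$, where $\iota \colon L \to G$ is a continuous homomorphism and $L$ acts through a square-integrable irreducible projective representation. This applies to every connected nilpotent locally compact group.
\end{corollary}

\begin{proof}
All such actions are integrable and ergodic by Lemmas~\ref{lem:typeI} and~\ref{lem:induction}. The converse follows from Theorem~\ref{thm:A}, applied to $\M^N$, and Proposition~\ref{prop:step}. In a connected nilpotent group the maximal compact subgroup is central, and the quotient by it is a simply connected nilpotent Lie group.
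\end{proof}

\subsection{Exponential groups}

A solvable Lie group is \emph{exponential} if its exponential map is a diffeomorphism. Such a group is simply connected, its analytic subgroups are closed and exponential, and its coadjoint stabilizers are connected. The Kirillov--Bernat correspondence $\Omega \mapsto \sigma_\Omega$ identifies the coadjoint orbits with the unitary dual. We use two theorems of Fujiwara \cite{Fu90,Fu91}, see also \cite{FuLu15}. In both, $E$ is an exponential group with Lie algebra $\mathfrak e$, and $B$ is a connected subgroup with Lie algebra $\mathfrak b$.
\begin{enumerate}[label=(F\arabic*)]
    \item Let $\ell \in \mathfrak e^*$ define a unitary character $\chi$ of $B$. Then $\Ind_B^E\chi \cong \int^\oplus m(\Omega)\sigma_\Omega \dif\nu(\Omega)$. Here $\nu$ is the image of the Lebesgue measure class on $\ell + \mathfrak b^\perp$, and $m(\Omega)$ is the number of $B$-orbits in $\Omega \cap (\ell + \mathfrak b^\perp)$.
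    \item Let $q \colon \mathfrak e^* \to \mathfrak b^*$ be the restriction map, and let $\Oo \subseteq \mathfrak e^*$ be a coadjoint orbit. Then $\sigma_\Oo|_B \cong \int^\oplus m(\Omega)\sigma_\Omega \dif\nu(\Omega)$. Here $\nu$ is the image under $q$ of the invariant measure class on $\Oo$, and $m(\Omega)$ is the number of $B$-orbits in $\Oo \cap q^{-1}(\Omega)$.
\end{enumerate}

Let $H$ be exponential with Lie algebra $\h$, and let $\omega$ be a real $2$-cocycle on $\h$. We denote by $E_\omega$ the corresponding simply connected central extension of $H$ by $\R$, which is again exponential. Its Lie algebra is $\h \oplus \R$, with bracket $[(X,s),(Y,t)] = ([X,Y],\omega(X,Y))$. We identify $\h^*$ with the invariant hyperplane $\{(\ell,1) : \ell \in \h^*\}$ in the dual of this Lie algebra. Then the coadjoint action becomes an affine action of $H$ on $\h^*$. The map
\[
    \ell \mapsto \omega_\ell = \omega + \ell([\,\cdot\,,\,\cdot\,])
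\]
is $H$-equivariant from $\h^*$ onto the cohomology class of $\omega$, and the tangent space to the orbit of $\ell$ is the image of $\omega_\ell \colon \h \to \h^*$. Hence the open orbits are the connected components of
\[
    O_\omega = \{\ell \in \h^* : \omega_\ell \text{ is nondegenerate}\} .
\]
Let $\pi_\omega$ be the irreducible projective representation of $H$ associated with the orbit of $0$. Let $\lambda_\omega$ be the representation of $E_\omega$ induced from the character $t \mapsto e^{it}$ of the central subgroup $\R$. This is the twisted regular representation of $H$.

\begin{lemma}\label{lem:orbit}
The map $\omega \mapsto \Ad\pi_\omega$ is a bijection from the $H$-orbits of nondegenerate $2$-cocycles on $\h$ onto the isomorphism classes of integrable ergodic actions of $H$ on type~I factors.
\end{lemma}

\begin{proof}
Since $H$ is simply connected, the classes of multipliers on $H$ correspond to the classes in $H^2(\h,\R)$ \cite{Ba54}. Fix a cocycle $\omega$. The irreducible projective representations with multiplier in its class lift to irreducible representations of $E_\omega$ with central character $e^{it}$, and these correspond to the affine orbits in $\h^*$. The orbit of $\ell$ gives the projective representation $\pi_{\omega_\ell}$.

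Two of these representations define isomorphic actions if and only if they differ by a unitary character of $H$, up to unitary equivalence. This happens if and only if their orbits differ by a translation in $[\h,\h]^\perp$. The cosets of $[\h,\h]^\perp$ are exactly the fibers of $\ell \mapsto \omega_\ell$. Thus $\omega \mapsto \Ad\pi_\omega$ identifies the $H$-orbits of all $2$-cocycles with the isomorphism classes of ergodic actions on type~I factors.

The representation $\pi_\omega$ is square-integrable if and only if it is contained in $\lambda_\omega$ \cite{DuMo76}. By (F1), this holds if and only if the orbit of $0$ has positive Lebesgue measure in $\h^*$, that is, if and only if $\omega$ is nondegenerate. We conclude by Lemma~\ref{lem:typeI}.
\end{proof}

\begin{definition}
Let $G$ be exponential and let $r$ be a triangular $r$-matrix on $\g$. With $H = \exp\h_r$ acting on $\B(\K)$ by $\Ad\pi_{\omega_r}$, we put $\M_r = \Ind_H^G\B(\K)$.
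\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} and Lemma~\ref{lem:induction}, the isomorphism classes of integrable ergodic actions of $G$ correspond to the conjugacy classes of pairs consisting of a closed connected subgroup $H$ and an integrable ergodic action of $H$ on a type~I factor. The bijection in Lemma~\ref{lem:orbit} is natural with respect to isomorphisms of $H$. So these classes correspond to the $G$-orbits of pairs $(\h,\omega)$, where $\h \subseteq \g$ is a subalgebra and $\omega$ is a nondegenerate $2$-cocycle on $\h$. Such pairs are the same as triangular $r$-matrices \cite{Dr83}.
\end{proof}

\subsection{Dual cocycles}

An integrable ergodic action of $G$ on $\M$ is a \emph{Galois object} if $\M \rtimes G$ is a factor. Every dual unitary $2$-cocycle defines a Galois object. This identifies $H^2(\hat G;\T)$ with the isomorphism classes of those Galois objects for which the canonical representation of $G$ on $L^2(\M)$ is equivalent to the regular representation; see \cite{DC11} and \cite[Section 2]{BGNT21}. The next proposition shows that the latter condition is automatic for exponential groups.

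\begin{proposition}\label{prop:galois}
Let $G$ be exponential and let $r$ be a triangular $r$-matrix. Then $\M_r$ is a Galois object if and only if \eqref{eq:connected} holds. In that case $L^2(\M_r)$ is equivalent to the regular representation of $G$.
\end{proposition}

\begin{proof}
Write $H = \exp\h_r$, $\omega = \omega_r$ and $\pi = \pi_\omega$. The crossed product $\B(\K) \rtimes H$ is the tensor product of $\B(\K)$ with the twisted group von Neumann algebra of the multiplier conjugate to that of $\pi$. So by \eqref{eq:crossed}, $\M_r \rtimes G$ is a factor if and only if $\lambda_\omega$ is a factor representation. The set $O_\omega$ is nonempty and Zariski open, hence conull. By (F1), $\lambda_\omega$ is therefore a direct sum of nonzero multiples of inequivalent irreducible representations, one for each component of $O_\omega$. This proves the first assertion.

Assume now that $O_\omega$ is connected. It is then the orbit associated with $\pi$, and $H$ acts on it simply transitively, because the stabilizers are discrete and connected. The canonical representation on $L^2(\M_r)$ is $\Ind_H^G(\pi \otimes \bar\pi)$. By induction in stages, it suffices to show that $\pi \otimes \bar\pi$ is equivalent to the regular representation of $H$.

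Apply (F2) to the diagonal subgroup of $E_\omega \times E_\omega$. The restriction map sends the orbit $O_\omega \times (-O_\omega)$ to $\h^*$ by $(\ell,-\ell') \mapsto \ell - \ell'$, and it is equivariant for the ordinary coadjoint action on the target. The image measure class is that of Lebesgue measure. For a coadjoint orbit $\Omega \subseteq \h^*$, the multiplicity $m(\Omega)$ is the number of $H$-orbits in
\[
    \{(\ell,\ell') \in O_\omega \times O_\omega : \ell - \ell' \in \Omega\}.
\]
Each of these orbits contains exactly one point with $\ell' = 0$. Hence $m(\Omega)$ is the number of points of $O_\omega \cap \Omega$. For almost every $\Omega$, this is a nonempty open subset of the connected manifold $\Omega$. So $m(\Omega) = 1$ if $\Omega$ is a point, and $m(\Omega) = \infty$ otherwise. By (F1) with $B$ trivial, the regular representation of $H$ has the same measure class and the same multiplicities.
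\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The bijection follows from Theorem~\ref{thm:B} and Proposition~\ref{prop:galois}. If $\h_r$ is unimodular of dimension $2n$, then every exact form of top degree in its Chevalley--Eilenberg complex vanishes. Since $\omega_\ell - \omega$ is exact, we get $\omega_\ell^{\wedge n} = \omega^{\wedge n} \neq 0$ for every $\ell$. Thus $O_\omega = \h_r^*$, which is connected.
\end{proof}

\section{Examples}

\subsection{The affine group}

Let $G$ be the connected $ax+b$ group. Every element of the one-dimensional space $\Lambda^2\g$ is a triangular $r$-matrix, and $G$ acts on this space through all positive scalars. There are thus three orbits. By Theorem~\ref{thm:B}, the group has exactly three integrable ergodic actions: translation on $L^\infty(G)$, and conjugation by each of the two wavelet representations. Classical convolution and the affine quantum harmonic analysis of \cite{BeBeLu22} therefore exhaust the framework of \cite{EnWe25} for this group.

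For $r \neq 0$ the set in \eqref{eq:connected} is the complement of a line in a plane. By Theorem~\ref{thm:C}, every dual unitary $2$-cocycle on $G$ is a coboundary, even though $\g$ has a nontrivial formal twist. The situation is different for the disconnected affine group \cite{BGNT21}.

\subsection{The Heisenberg group}

Let $\g$ have a basis $X,Y,Z$ with $[X,Y] = Z$ central. Every two-dimensional subalgebra contains $Z$, so the triangular $r$-matrices are $r = Z \wedge (aX + bY)$ with $(a,b) \in \R^2$. Each of them is fixed by $\Ad(G)$. Hence both the integrable ergodic actions and the set $H^2(\hat G;\T)$ are parametrized by $\R^2$. For $r \neq 0$ the action is induced from a Schr\"odinger representation of the abelian subgroup $\exp\h_r \cong \R^2$, and $\M_r \cong L^\infty(\R) \mathbin{\bar\otimes} \B(L^2(\R))$. In particular, $G$ has no integrable ergodic action on a factor.

\subsection{Groups that are not of type I}

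The Mautner group $\C^2 \rtimes \R$, in which $\R$ rotates the two coordinates at incommensurable speeds, has factor representations that are not of type~I. Conjugation by such a representation is an ergodic action on the factor that it generates. Since the group is simply connected and solvable, Theorem~\ref{thm:A} shows that none of these actions is integrable. So the integrability assumption cannot be dropped from the theorem.

\subsection{Disconnected stabilizers}\label{subsec:disconnected}

Let $G = \T \times \R$ and $H = \T \times \Z$. Modulations and translations on $\ell^2(\Z)$ form a square-integrable irreducible projective representation of $H$. The induced action of $G$ has center $L^\infty(\R/\Z)$, and its stabilizer has infinitely many components. Thus the second alternative in property (F) does occur.

\subsection{Noncommutative tori}

Let $\iota \colon \R^2 \to \R^2/\Gamma \cong \T^2$ be the quotient by a lattice, and let $\pi$ be the Schr\"odinger representation of $\R^2$ on $L^2(\R)$. By \eqref{eq:kernel}, $\Ind_\iota\B(L^2(\R)) = \pi(\Gamma)'$. This is a factor of type II when $\Gamma$ has irrational covolume. So the actions that rule out Theorem~\ref{thm:A} in rank two still come from Werner's quantum harmonic analysis, as Corollary~\ref{cor:nilpotent} predicts. We do not know whether every integrable ergodic action of a connected solvable Lie group is induced along a homomorphism in this way.

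\begin{thebibliography}{99}

\bibitem{Ba54}
V. Bargmann, \emph{On unitary ray representations of continuous groups}, Ann. of Math. (2) \textbf{59} (1954), 1--46.

\bibitem{BeBeLu22}
E. Berge, S. M. Berge, F. Luef and E. Skrettingland, \emph{Affine quantum harmonic analysis}, J. Funct. Anal. \textbf{282} (2022), 109327.

\bibitem{BGNT21}
P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Quantization of subgroups of the affine group}, J. Funct. Anal. \textbf{280} (2021), 108844.

\bibitem{BGNT24}
P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Quantization of locally compact groups associated with essentially bijective $1$-cocycles}, Internat. J. Math. \textbf{35} (2024).

\bibitem{DC11}
K. De Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106.

\bibitem{Dr83}
V. G. Drinfeld, \emph{On constant, quasiclassical solutions of the Yang--Baxter quantum equation}, Soviet Math. Dokl. \textbf{28} (1983), 667--671.

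\bibitem{DuMo76}
M. Duflo and C. C. Moore, \emph{On the regular representation of a nonunimodular locally compact group}, J. Funct. Anal. \textbf{21} (1976), 209--243.

\bibitem{EnWe25}
U. Enstad and H. Wendt, \emph{A Duflo--Moore theorem for ergodic group actions on semifinite von Neumann algebras}, arXiv:2508.15575.

\bibitem{EtGe01}
P. Etingof and S. Gelaki, \emph{On cotriangular Hopf algebras}, Amer. J. Math. \textbf{123} (2001), 699--713.

\bibitem{Fu90}
H. Fujiwara, \emph{Repr\'esentations monomiales des groupes de Lie r\'esolubles exponentiels}, in: The orbit method in representation theory, Progr. Math. 82, Birkh\"auser, 1990, 61--84.

\bibitem{Fu91}
H. Fujiwara, \emph{Sur les restrictions des repr\'esentations unitaires des groupes de Lie r\'esolubles exponentiels}, Invent. Math. \textbf{104} (1991), 647--654.

\bibitem{FuLu15}
H. Fujiwara and J. Ludwig, \emph{Harmonic analysis on exponential solvable Lie groups}, Springer, 2015.

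\bibitem{Ha23}
S. Halvdansson, \emph{Quantum harmonic analysis on locally compact groups}, J. Funct. Anal. \textbf{285} (2023), 110096.

\bibitem{Ho65}
G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{HLS81}
R. H{\o}egh-Krohn, M. B. Landstad and E. St{\o}rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. (2) \textbf{114} (1981), 75--86.

\bibitem{KKS16}
P. Kasprzak, F. Khosravi and P. M. So{\l}tan, \emph{Integrable actions and quantum subgroups}, arXiv:1603.06084.

\bibitem{Kl65}
A. Kleppner, \emph{Multipliers on abelian groups}, Math. Ann. \textbf{158} (1965), 11--34.

\bibitem{NeTu11}
S. Neshveyev and L. Tuset, \emph{On second cohomology of duals of compact groups}, arXiv:1011.4569.

\bibitem{OPT80}
D. Olesen, G. K. Pedersen and M. Takesaki, \emph{Ergodic actions of compact abelian groups}, J. Operator Theory \textbf{3} (1980), 237--269.

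\bibitem{Ta73}
M. Takesaki, \emph{Duality for crossed products and the structure of von Neumann algebras of type III}, Acta Math. \textbf{131} (1973), 249--310.

\bibitem{Ta03}
M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Va01}
S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

\bibitem{Wa89}
A. Wassermann, \emph{Ergodic actions of compact groups on operator algebras. I. General theory}, Ann. of Math. (2) \textbf{130} (1989), 273--319.

\bibitem{Wa88}
A. Wassermann, \emph{Ergodic actions of compact groups on operator algebras. III. Classification for $SU(2)$}, Invent. Math. \textbf{93} (1988), 309--354.

\bibitem{We84}
R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\bibitem{Wh57}
H. Whitney, \emph{Elementary structure of real algebraic varieties}, Ann. of Math. (2) \textbf{66} (1957), 545--556.

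\end{thebibliography}

\end{document}
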